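\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsmath}

\title[Semipositivity by counting sections]
{Semipositivity for moduli problems by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's semipositivity theorems for
semi-log-canonical families, and hence of the projectivity of the moduli
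spaces of stable varieties. The number of independent sections of the dual of
a Hodge bundle is at most a Betti number of a fiber, whereas a negative
quotient would make this number grow under base change. No mixed Hodge theory,
vanishing theorem, or fiber product trick is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper gives a simpler proof of the following theorem of Fujino, together
with all the semipositivity theorems of \cite{fujino}.

\begin{thm}[{Projectivity, \cite[Theorem 1.1]{fujino}}]\label{thm-proj}
Let $M^{stable}$ be the coarse moduli space of stable varieties. If a closed
subspace of $M^{stable}$ is complete, then it is projective.
\end{thm}

Koll\'ar's criterion \cite{kollar} reduces this to the next statement, which
is the step supplied by \cite{fujino}.

\begin{thm}[{Semipositivity of $\mathcal M^{stable}$,
\cite[Theorem 1.2]{fujino}}]\label{thm-moduli}
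Let $C$ be a smooth projective curve and let
$(f:X\to C)\in\mathcal M^{stable}(C)$. Then $f_*\omega^{[m]}_{X/C}$ is nef for
all $m\geq1$. In particular, $\mathcal M^{stable}$ satisfies Koll\'ar's
semipositivity condition.
\end{thm}

The known boundedness and properness theorems then give:

\begin{cor}[{\cite[Corollaries 1.4--1.6]{fujino}}]\label{cor}
Stable varieties with a given Hilbert function have a projective coarse moduli
scheme. Those that are smooth, and those that have canonical singularities,
have quasi-projective coarse moduli schemes.
\end{cor}

We deduce Theorem \ref{thm-moduli} from a result that allows a boundary and
bad special fibers.

\begin{defn}\label{def-family}
A {\em generically slc family} $f:(X,\Delta)\to C$ consists of a demi-normal
variety $X$, an effective $\mathbb Q$-divisor $\Delta$ with no component in
$\Sing X$, and a projective morphism $f$ to a smooth projective curve. We
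require that each irreducible component of $X$ dominate $C$, and that
$(X,\Delta)$ be semi-log-canonical over some non-empty open set $U\subset C$.
\end{defn}

\begin{thm}[Semipositivity theorem]\label{thm-semi}
Let $f:(X,\Delta)\to C$ be a generically slc family.
\begin{itemize}
\item[(i)] If $\Delta$ is integral, then $f_*\omega_{X/C}(\Delta)$ is nef.
\item[(ii)] Suppose that $k(K_X+\Delta)$ is an $f$-generated Cartier divisor
for some $k\geq1$. Then $f_*\mathcal O_X(m(K_{X/C}+\Delta))$ is nef for every
$m\geq1$ such that $m\Delta$ is integral.
\end{itemize}
\end{thm}

This contains Theorems 1.7, 1.9, 1.10, and 1.11 of \cite{fujino}. It rests on
the following estimate, which we prove from classical Hodge theory.

\begin{thm}[Basic estimate]\label{thm-basic}
Let $(Z,E)$ be a projective simple normal crossing pair of pure dimension
$n+1$ with $E$ reduced. Let $g:Z\to C$ be a morphism to a smooth projective
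curve which is dominated by each irreducible component of $Z$. Put
$\mathcal E=g_*\omega_{Z/C}(E)$.
\begin{itemize}
\item[(i)] For every $t\in C$, we have
$h^0(C,\mathcal E^*)\leq\dim H^n(Z_t,E_t;\mathbb C)$.
\item[(ii)] There is no non-zero map from $\mathcal E$ to a line bundle of
negative degree.
\end{itemize}
\end{thm}

Part (i) implies part (ii) for a simple reason. A non-zero map as in (ii)
produces a new section of $\mathcal E^*$ on a cyclic cover of $C$. This can be
repeated indefinitely, and the fibers never change.

\begin{say}[Comments on earlier proofs]\label{comments}
The proof in \cite{fujino} relies on admissible variations of mixed Hodge
structure and their canonical extensions (see \cite{ff}, \cite{ffs}, and the
related \cite{kawamata-red}). The simplest earlier proof known to us is
Fujino's second one \cite{fujino-new}. It starts from the vanishing theorem
for simple normal crossing pairs, which comes from mixed Hodge structures on
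cohomology with compact support. It deduces an effective generation theorem
and applies that to all fiber powers of $X$ over $C$. For stable families, the
singularities of these powers are controlled by inversion of adjunction. For
the general semipositivity theorems, the reductions of
\cite[Section 4]{fujino} are still needed.

We use no mixed Hodge structures, vanishing theorems, fiber powers, or
inversion of adjunction. Our only Hodge theoretic input concerns a smooth
projective variety $S$: holomorphic forms on $S$ are closed, and each class in
$H^q(S,\mathcal O_S)$ is represented by a unique antiholomorphic form. The
reductions are also shorter. Theorem \ref{thm-basic} allows strata inside
fibers, so these need not be removed, and one covering construction handles
reduced and fractional boundaries together. Like both earlier proofs, we quote
duality, the resolution theorem of \cite{bvp}, Koll\'ar's double cover, and,
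for Theorem \ref{thm-proj}, Koll\'ar's criterion.
\end{say}

\begin{rem}\label{credits}
Several ideas below are borrowed.

(1) For smooth $Z$ and $E=0$, Fujita \cite{fujita} already related sections of
$\mathcal E^*$ to holomorphic forms on $Z$.

(2) Lemma \ref{lem-hodge} is a known consequence of mixed Hodge theory
(compare \cite{dj}); we give a direct proof. Combining such a surjectivity
with cyclic covers is the approach to vanishing theorems of Esnault--Viehweg
\cite{ev} and Koll\'ar \cite[Chapter 9]{kollar-shaf}. Indeed, Theorem
\ref{thm-basic} (ii) is Serre dual to a special case of
\cite[Theorem 3.1]{fujino-new}. Patakfalvi \cite{patakfalvi} uses an
injectivity theorem of this kind, with fiber powers, for Du Bois families.

(3) Absorbing a semi-ample divisor into a cyclic cover, and the self-improving
inequality \eqref{eq-viehweg}, come from Viehweg's work \cite{viehweg} (see
also \cite{popa-schnell}).

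To our knowledge, what is new is the counting proof of Theorem
\ref{thm-basic} and the resulting short route to Theorem \ref{thm-semi}.
\end{rem}

Section \ref{sec2} contains definitions and standard tools, and Section
\ref{sec3} recalls the moduli functor and Koll\'ar's criterion. The theorems
are proved in Section \ref{sec4}, and the corollary in Section \ref{sec5}.

The ground field is $\mathbb C$. Varieties are reduced but may be reducible,
and base curves are connected. On projective varieties we identify algebraic
and analytic coherent cohomology.

\section{Preliminaries}\label{sec2}

We measure the failure of nefness by a number.

\begin{defn}[Nef locally free sheaves]\label{def-nef}
For a locally free sheaf $\mathcal V$ on a smooth projective curve $C$, put
$$
\lambda(\mathcal V)=\inf\frac{\deg\mathcal Q}{\deg\pi}.
$$
Here $\pi:C'\to C$ runs over finite morphisms from smooth projective curves,
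and $\mathcal Q$ runs over invertible quotients of $\pi^*\mathcal V$. Thus
$\lambda(0)=+\infty$, and $\mathcal V$ is {\em nef} exactly when
$\lambda(\mathcal V)\geq0$.
\end{defn}

\begin{lem}\label{lem-ample}
Let $f:X\to C$ be a flat projective morphism, $F$ a fiber, and $D$ an
$f$-generated Cartier divisor. Then $\lambda=\lambda(f_*\mathcal O_X(D))$ is
finite, and $D+aF$ is semi-ample for every rational number $a>-\lambda$.
\end{lem}

\begin{proof}
Let $\xi$ be the tautological class on $\mathbb P=\mathbb P_C(f_*\mathcal
O_X(D))$ and let $G$ be the class of a fiber. The class $\xi+bG$ is ample for
$b\gg0$, so $\lambda$ is finite. By definition, $\xi-\lambda G$ is nef. Hence
$\xi+aG$, which lies strictly between these two classes, is ample. Its
pull-back by the natural morphism $X\to\mathbb P$ is $D+aF$.
\end{proof}

\begin{defn}[Simple normal crossing pairs]\label{def-snc}
A pair $(Z,E)$ with $E$ reduced is {\em simple normal crossing} ({\em snc}) if
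a Zariski neighborhood of any point embeds in a smooth variety so that
$$
Z=(x_1\cdots x_c=0),\qquad E=(y_1\cdots y_d=0)|_Z,
$$
where the $x_i$ and $y_j$ form part of a coordinate system at that point. In
particular, $Z$ is Gorenstein and $E$ is Cartier. We call $Z$ snc if $(Z,0)$
is snc.
\end{defn}

The main theorem of Bierstone--Vera Pacheco \cite{bvp} says the following. For
a variety $W$ and a reduced Weil divisor $B$, possibly with components in
$\Sing W$, there is a composite of blow-ups $\mu:Z\to W$ such that
$(Z,\mu_*^{-1}B+\Exc(\mu))$ is snc and $\mu$ is an isomorphism over the snc
locus of $(W,B)$. We use it in this form.

\begin{lem}\label{lem-res}
Let $W$ be an equidimensional projective variety and let $B\subset W$ be a
nowhere dense closed set. There is a projective birational morphism
$\mu:Z\to W$ such that $(Z,\mu^{-1}(B)_{\mathrm{red}})$ is snc and $\mu$ is an
isomorphism over the snc locus of $W\setminus B$.
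\end{lem}

\begin{proof}
After blowing up $B$, we may assume that $B$ is the support of an effective
Cartier divisor. Apply the quoted theorem. In the coordinates of Definition
\ref{def-snc}, $\mu^{-1}(B)$ is the zero set of one function and lies in
$(y_1\cdots y_d=0)$. On each component $(x_i=0)$, this function is a unit
times a monomial in the $y_j$. Restriction to $(x_1=\cdots=x_c=0)$ shows that
the monomial does not depend on $i$. So $\mu^{-1}(B)_{\mathrm{red}}$ is defined
by a product of some of the $y_j$.
\end{proof}

\begin{say}[Demi-normal varieties]\label{say-demi}
An equidimensional variety $X$ is {\em demi-normal} if it is $S_2$ and normal
crossing in codimension one. Divisors on $X$ are always taken to have no
component in $\Sing X$. The associated sheaves are $S_2$, so their sections
extend across closed sets of codimension at least two
(see \cite[Section 5.1]{kollar-book}).

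If a quasi-projective variety $X^\circ$ has only smooth points and double
normal crossing points, then it has an \'etale double cover
$\widetilde X^\circ\to X^\circ$ with $\widetilde X^\circ$ snc
\cite[5.23]{kollar-book}. It is obtained by gluing two copies of the
normalization crosswise along the conductor.
\end{say}

\begin{say}[Semi-log-canonical pairs]\label{say-slc}
Let $\Delta$ be an effective $\mathbb Q$-divisor on a demi-normal variety $X$
with normalization $\nu:X^\nu\to X$. The pair $(X,\Delta)$ is
{\em semi-log-canonical} ({\em slc}) if $N(K_X+\Delta)$ is Cartier for some
$N\geq1$ and $(X^\nu,\Theta)$ is log canonical, where
$K_{X^\nu}+\Theta=\nu^*(K_X+\Delta)$.

We use this condition through the following consequence. Let $Y$ be smooth and
irreducible, and let $\varphi:Y\to X$ be proper and generically finite onto a
component of $X$. Then {\em the pull-back of a section of
$\mathcal O_X(N(K_X+\Delta))$, as a rational $N$-canonical form on $Y$, has
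poles of order at most $N$}. Indeed, $\varphi$ factors through $X^\nu$, and
log canonicity is preserved by crepant pull-back under birational and finite
morphisms \cite[Proposition 5.20]{km}. So the divisor $\Theta_Y$ given by
$K_Y+\Theta_Y=\varphi^*(K_X+\Delta)$ has coefficients at most one.
\end{say}

\begin{say}[Duality]\label{say-dual}
We need two facts from \cite{hartshorne}. First, let $g:Z\to C$ be flat with
Gorenstein fibers of pure dimension $n$. Then $\omega_{Z/C}$ is invertible and
commutes with base change. If $g$ is also projective, then
$$
g_*(\omega_{Z/C}\otimes\mathcal L^{-1})\simeq(R^ng_*\mathcal L)^*
$$
for every line bundle $\mathcal L$. Second, a proper morphism $h:Y\to Y'$
between Gorenstein varieties of the same pure dimension has a trace map
$\Tr_h:h_*\omega_Y\to\omega_{Y'}$. Where $h$ is finite and \'etale, this is
the sum over the sheets.
\end{say}

\section{A quick review of Koll\'ar's criterion}\label{sec3}

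\begin{defn}[The moduli functor]\label{def-moduli}
A {\em stable variety} is a connected projective variety $X$ such that $(X,0)$
is slc and $K_X$ is ample. The set $\mathcal M^{stable}(S)$ consists of the
isomorphism classes of flat proper morphisms $f:X\to S$ with stable fibers for
which all the reflexive powers $\omega^{[m]}_{X/S}$ are flat over $S$ and
compatible with base change.

Following \cite[2.4]{kollar}, the functor is called {\em semipositive} if, for
some fixed $m_0\geq1$, the sheaves $f_*\omega_{X/C}^{[mm_0]}$ with $m\geq1$
are nef for all such families over smooth projective curves $C$.
\end{defn}

The coarse moduli space $M^{stable}$ exists as a separated algebraic space,
locally of finite type (see \cite{kollar-families} and the references in
\cite[Section 3]{fujino}). Its construction does not involve semipositivity. A
complete subspace lies in an open subspace of finite type, and thus belongs to
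a bounded subfunctor. Koll\'ar's criterion then takes the following form, which
is the one used in \cite{fujino} and \cite{fujino-new}.

\begin{thm}[{\cite[Theorem 2.6 and its proof]{kollar}}]\label{thm-kollar}
Assume that $\mathcal M^{stable}$ is semipositive, and let $Y$ be a closed
complete subspace of $M^{stable}$. Then, for $m$ sufficiently large and
divisible, a positive power of $\det f_*\omega_{X/S}^{[m]}$ descends to an
ample line bundle on $Y$.
\end{thm}

\section{Proof of theorems}\label{sec4}

The first lemma contains all the Hodge theory that we need. Write
$\mathbb C_{Z,E}$ for the kernel of $\mathbb C_Z\to\mathbb C_E$ in the
classical topology. Its cohomology is $H^\bullet(Z,E;\mathbb C)$.

\begin{lem}\label{lem-hodge}
Let $(Z,E)$ be a projective snc pair. The inclusion
$\mathbb C_{Z,E}\subset\mathcal O_Z(-E)$ induces a surjection
$H^n(Z,E;\mathbb C)\to H^n(Z,\mathcal O_Z(-E))$ for every $n$.
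\end{lem}

\begin{proof}
Let $S_1,\dots,S_r$ be the irreducible components of $E$, and let
$S_{r+1},\dots,S_l$ be those of $Z$. Locally these are coordinate subspaces,
so each intersection $S_I=\bigcap_{i\in I}S_i$ is smooth. The Mayer--Vietoris
sequence
$$
0\to\mathcal O_Z\to\bigoplus_{|I|=1}\mathcal O_{S_I}\to
\bigoplus_{|I|=2}\mathcal O_{S_I}\to\cdots
$$
is exact. Indeed, after completion at a point it splits according to
monomials, and a monomial contributes the augmented cochain complex of the
simplex whose vertices are the $S_i$ on which it is non-zero. The monomial $1$
gives the corresponding statement for constant sheaves. The same holds for
$E$, using only the sets $I\subset\{1,\dots,r\}$.

Let $Z_p$ be the disjoint union of the $S_I$ with $|I|=p+1$ and
$I\not\subset\{1,\dots,r\}$. Taking the kernels of the projections from the
sequences for $Z$ onto those for $E$, we get compatible resolutions
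$$
\mathbb C_{Z,E}\to\mathbb C_{Z_\bullet},\qquad
\mathcal O_Z(-E)\to\mathcal O_{Z_\bullet}.
$$

For a smooth projective variety $S$, let $A^\bullet(S)$ denote the smooth
complex-valued forms and $\overline\Omega{}^\bullet(S)$ the antiholomorphic
forms. The latter are closed, so inclusion and projection are maps of complexes
$$
(\overline\Omega{}^\bullet(S),0)\longrightarrow(A^\bullet(S),d)
\longrightarrow(A^{0,\bullet}(S),\overline\partial).
$$
Their composite is a quasi-isomorphism, since
$H^{0,q}(S)=\overline{H^{q,0}(S)}$. Both maps commute with restriction to
submanifolds. Hence they give maps of bounded double complexes
$$
\overline\Omega{}^\bullet(Z_\bullet)\longrightarrow A^\bullet(Z_\bullet)
\longrightarrow A^{0,\bullet}(Z_\bullet)
$$
whose composite is an isomorphism on total cohomology. The second map is
therefore surjective on total cohomology. By the theorems of de Rham and
Dolbeault, it induces the map in the statement.
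\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-basic}]
We prove (i) in Step \ref{step-bound} and (ii) in Step \ref{step-count}.
\setcounter{step}{0}

\begin{step}\label{step-bound}
Put $\mathcal R=R^ng_*\mathcal O_Z(-E)$. Since $g$ is flat, \ref{say-dual}
gives $\mathcal E\simeq\mathcal R^*$, so $\mathcal E^*$ is $\mathcal R$ modulo
torsion. Consider the maps
$$
H^n(Z,E;\mathbb C)\to H^n(Z,\mathcal O_Z(-E))\to H^0(C,\mathcal R)\to
H^0(C,\mathcal E^*).
$$
The first is surjective by Lemma \ref{lem-hodge}. The second is surjective by
the Leray spectral sequence, as $C$ is a curve. The third is surjective
because a torsion sheaf on $C$ has no $H^1$.

By topological proper base change, the stalk of $R^ng_*\mathbb C_{Z,E}$ at $t$
is $H^n(Z_t,E_t;\mathbb C)$. Thus the map of sheaves
$R^ng_*\mathbb C_{Z,E}\to\mathcal R\to\mathcal E^*$ yields a commutative square
$$
\begin{CD}
H^n(Z,E;\mathbb C) @>>> H^0(C,\mathcal E^*)\\
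@VVV @VVV\\
H^n(Z_t,E_t;\mathbb C) @>>> \mathcal E^*_t,
\end{CD}
$$
where $\mathcal E_t^*$ is the space of germs of holomorphic sections at $t$.
The top arrow is surjective and the right arrow is injective. So
$H^0(C,\mathcal E^*)$ embeds in the image of the bottom arrow, which proves
(i).
\end{step}

\begin{step}\label{step-count}
Suppose that there is a non-zero map $\mathcal E\to\mathcal A^{-1}$, where
$\mathcal A$ is a line bundle of positive degree. By generic smoothness, all
intersections of components of $Z$ and $E$ are smooth over the complement of a
finite set $\Sigma\subset C$. Choose $N\geq2$ and a reduced member of
$|\mathcal A^N|$ disjoint from $\Sigma$. Let $\pi:C'\to C$ be the associated
cyclic cover. The curve $C'$ is smooth and connected, and
$\pi_*\mathcal O_{C'}=\bigoplus_{i=0}^{N-1}\mathcal A^{-i}$. Therefore
$$
h^0(C',\pi^*\mathcal E^*)\geq
h^0(C,\mathcal E^*)+h^0(C,\mathcal E^*\otimes\mathcal A^{-1})
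>h^0(C,\mathcal E^*).
$$

The pair $(Z',E')=(Z,E)\times_CC'$ is again snc. This is clear where $\pi$ is
\'etale. Above a branch point, a local parameter of $C$ can be added to the
coordinates $x_i,y_j$ of Definition \ref{def-snc}, and the base change only
extracts a root of this additional coordinate. By flat base change, the direct
image of $\omega_{Z'/C'}(E')$ is $\pi^*\mathcal E$, which has a non-zero map to
$\pi^*\mathcal A^{-1}$.

We may thus repeat the construction as often as we like. Each repetition
increases the left side of the inequality in (i), while a fixed pair
$(Z_t,E_t)$ occurs as a fiber of every family obtained. This contradicts (i).
\qedhere
\end{step}
\end{proof}

The next proposition passes from snc pairs to generically slc families.

\begin{prop}\label{prop-twist}
Let $f:(X,\Delta)\to C$ be a generically slc family, and let $F=f^*P$ for a
general point $P\in C$. Let $M$ be a Weil divisor on $X$ and let
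$a\in\mathbb Q$. If
$$
M+aF-(K_{X/C}+\Delta)
$$
is $\mathbb Q$-Cartier and semi-ample, then $\lambda(f_*\mathcal O_X(M))\geq-a$.
\end{prop}

\begin{proof}
Put $\mathcal V=f_*\mathcal O_X(M)$. It is torsion-free, hence locally free.
Let $\pi:C'\to C$ and $\pi^*\mathcal V\to\mathcal Q$ be as in Definition
\ref{def-nef}. After passing to a further cover, we may assume that the
divisor $T=a\pi^*P$ is integral. We must show that $\deg\mathcal Q(T)\geq0$.
By Theorem \ref{thm-basic} (ii), it suffices to find $g:(Z,E)\to C'$ as in that
theorem and a generically surjective map
$$
\tau:g_*\omega_{Z/C'}(E)\longrightarrow(\pi^*\mathcal V)(T).
$$
We shrink the open set $U$ of Definition \ref{def-family} so that it is
affine, $P\notin U$, and $\pi$ is \'etale over $U$.
\setcounter{step}{0}

\begin{step}[Preparation]
Choose $N\geq1$ such that $Na$ and $N\Delta$ are integral, $N(K_X+\Delta)$ is
Cartier over $U$, and $N(M+aF-K_{X/C}-\Delta)$ is Cartier and free. Let $H$ be
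a general member of this free system. By Bertini's theorem on a log resolution
of the normalization, $(X,\Delta+\frac1NH)$ is still slc over $U$. Replacing
$\Delta$ by $\Delta+\frac1NH$, we obtain
$$
N(M+aF-K_{X/C})\sim N\Delta.
$$
Let $s$ be a section of $\mathcal O_X(N(M+aF-K_{X/C}))$ with divisor $N\Delta$.

Take an open set $X^\circ\subset X$, with complement of codimension at least
two, which has at worst double normal crossing points and on which $M$ and
$N\Delta$ are Cartier. Put $X'=X^\circ\times_CC'$, with projections
$\rho:X'\to X^\circ$ and $f':X'\to C'$. It is Gorenstein and generically
reduced, hence reduced. Define a line bundle on $X'$ by
$$
\mathcal L=\rho^*\mathcal O_{X^\circ}(M-K_{X/C})\otimes f'^*\mathcal O_{C'}(T).
$$
Then $\rho^*s$ is a section of $\mathcal L^N$. Sections of $\mathcal O_X(M)$
extend across $X\setminus X^\circ$, so flat base change gives
\begin{equation}\label{eq-target}
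f'_*(\omega_{X'/C'}\otimes\mathcal L)\simeq(\pi^*\mathcal V)(T).
\end{equation}
\end{step}

\begin{step}[The pair $(Z,E)$]
Adjoin an $N$-th root of $\rho^*s$, without normalizing, and pull back the
double cover of \ref{say-demi}:
$$
W^\circ=\Bigl(\Spec_{X'}\bigoplus_{i=0}^{N-1}\mathcal L^{-i}\Bigr)
\times_{X^\circ}\widetilde X^\circ.
$$
This is finite and flat of degree $2N$ over $X'$, and \'etale away from
$\rho^{-1}(\Supp\Delta)$. In particular, it is reduced. Embed $W^\circ$ as a
dense open set in a projective variety $W$ over $X\times_CC'$. Since $W^\circ$
is proper over $X^\circ$, it is the full inverse image of $X^\circ$ in $W$.

Let $B\subset W$ be the inverse image of $\Supp\Delta\cup(X\setminus X^\circ)$.
Over $U$, the variety $W\setminus B$ is \'etale over $\widetilde X^\circ$, hence
snc. Apply Lemma \ref{lem-res} to get an snc pair $(Z,E)$, where $E$ is the
reduced inverse image of $B$. We have proper morphisms
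$$
\varphi:Z\to X,\qquad g:Z\to C',\qquad h:Z^\circ=\varphi^{-1}(X^\circ)\to X'.
$$
Each component of $Z$ is generically finite onto a component of $X$, and so
dominates $C'$. By construction:
\begin{itemize}
\item[(1)] there is a section $z$ of $h^*\mathcal L$ with $z^N=\varphi^*s$, and
its zero set is $E\cap Z^\circ$;
\item[(2)] over $U$, the morphism
$h:Z\setminus E\to X'\setminus\rho^{-1}(\Supp\Delta)$ is finite \'etale of
degree $2N$.
\end{itemize}
\end{step}

\begin{step}[The map $\tau$]
Since $E$ is reduced, (1) shows that multiplication by $z$ sends
$\omega_{Z^\circ/C'}(E)$ into $\omega_{Z^\circ/C'}\otimes h^*\mathcal L$. Using
\eqref{eq-target}, we can therefore define $\tau$ on all of $C'$ by
$$
\tau(\sigma)=\Tr_h(z\cdot\sigma|_{Z^\circ}).
$$

To prove generic surjectivity, we work over $U$, where $F$ and $T$ are zero and
$\pi^*\omega_C=\omega_{C'}$. Let $u\in H^0(U,\mathcal V)$. By (1) and (2),
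$\sigma=\varphi^*u/z$ is a section of $\omega_{Z/C'}$ away from $E$. Moreover,
$$
\sigma^N=\varphi^*(u^N/s),\qquad
u^N/s\in H^0\bigl(f^{-1}(U),\mathcal O_X(N(K_{X/C}+\Delta))\bigr).
$$
By \ref{say-slc}, applied to the components of $Z$, the form $\sigma^N$ has a
pole of order at most $N$ at each generic point of $E$. So $\sigma$ has at most
a simple pole there. As $Z$ is $S_2$, it follows that $\sigma$ is a section of
$\omega_{Z/C'}(E)$ over $U$. By (2), we have $\tau(\sigma)=2N\pi^*u$. The
sections $\pi^*u$ generate $\pi^*\mathcal V$ over $U$, so $\tau$ is surjective
there.
\qedhere
\end{step}
\end{proof}

Theorem \ref{thm-semi} now follows quickly.

\begin{proof}[Proof of Theorem \ref{thm-semi}]
Put $L=K_{X/C}+\Delta$. For (i), apply Proposition \ref{prop-twist} with $M=L$
and $a=0$.

For (ii), write $\lambda_m=\lambda(f_*\mathcal O_X(mL))$ whenever $m\geq1$ and
$m\Delta$ is integral. By Lemma \ref{lem-ample}, $\lambda_k$ is finite and
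$L+bF$ is semi-ample for every rational $b>-\lambda_k/k$. Since
$$
mL+(m-1)bF-L=(m-1)(L+bF),
$$
Proposition \ref{prop-twist} gives $\lambda_m\geq-(m-1)b$. Letting $b$ tend to
$-\lambda_k/k$, we get
\begin{equation}\label{eq-viehweg}
\lambda_m\geq\frac{m-1}{k}\lambda_k.
\end{equation}
For $m=k$, this says that $\lambda_k\geq0$. Then \eqref{eq-viehweg} shows that
every $\lambda_m$ is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moduli}]
We check the hypotheses of Theorem \ref{thm-semi} (ii) with $\Delta=0$. Since
$f$ is flat and proper with demi-normal fibers, $X$ is reduced,
equidimensional, and $S_2$, and its components dominate $C$. It is smooth at
the generic points of each fiber. At a general point of a codimension one
component of $\Sing X$, the fiber has a double normal crossing point. There $X$
is analytically of the form $x_1x_2=\psi$, with $\psi$ a function of the
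remaining coordinates, and $\psi=0$ because $X$ is singular along a divisor.
Hence $X$ is demi-normal.

By Definition \ref{def-moduli}, some $\omega^{[k]}_{X/C}$ is invertible and
relatively ample near any given fiber. Finitely many such neighborhoods cover
$X$. So $f$ is projective, and $kK_X$ is Cartier and $f$-generated for
sufficiently divisible $k$.

Finally, take a log resolution of the normalization of $X$ together with its
conductor. Over a general point $t\in C$, it restricts to such a resolution for
$X_t$, with the same discrepancies. As $X_t$ is slc, the divisors on the
resolution that dominate $C$ have discrepancy at least $-1$. Thus $X$ is slc
over a non-empty open set of $C$, and Theorem \ref{thm-semi} (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
By Theorem \ref{thm-moduli}, the functor $\mathcal M^{stable}$ is semipositive
with $m_0=1$. Now apply Theorem \ref{thm-kollar}.
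\end{proof}

\section{Proof of the corollary}\label{sec5}

This deduction is the same as in \cite[Section 5]{fujino}.

\begin{proof}[Proof of Corollary \ref{cor}]
Stable varieties with a given Hilbert function form an open and closed
subspace of $M^{stable}$. This subspace is of finite type by \cite{hmx}, and it
satisfies the valuative criterion of properness (see \cite{hacon-xu} and
\cite{kollar-families}). Theorem \ref{thm-proj} shows that it is projective.
Being smooth is an open condition in flat proper families, and so is having
canonical singularities \cite{kawamata-def}. The other two moduli spaces are
therefore open subschemes of a projective scheme.
\end{proof}

\end{document}
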